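\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\orb}{\mathcal O}
\newcommand{\Orb}{\mathcal Orb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Which Hodge spectra distinguish orbifolds from manifolds?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dimension $d$ and every degree $0<p<d$ we construct a flat orbifold with singularities that is isospectral on $p$-forms to a flat manifold. When $d$ is prime, one pair serves for all these degrees. We also construct a six-dimensional orbifold with singularities that is isospectral on functions to a manifold. These two spaces are disconnected, and the question for functions on connected spaces remains open. Finally, for every dimension, codimension and set of degrees, we decide whether the heat invariants detect a singular set. In even codimension at least four they do not, even when all degrees are used together.
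\end{abstract}

\maketitle

\section{Introduction}

A Riemannian orbifold looks locally like the quotient of a Riemannian manifold by a finite group of isometries. The points with non-trivial isotropy make up its singular set. Orbifolds and manifolds in this paper are closed, and they are connected unless we say otherwise. The Hodge Laplacian on $p$-forms then has a discrete spectrum, called the $p$-spectrum, and spaces with equal $p$-spectra are called $p$-isospectral.

Write $\Orb^d_k$ for the class of $d$-dimensional Riemannian orbifolds whose singular set is non-empty and has codimension $k$. We say that given spectral data \emph{distinguish} a class of orbifolds from manifolds if no member of the class shares those data with a manifold. We study two questions.
\begin{enumerate}
\item For which $d$ and $p$ does the $p$-spectrum distinguish singular $d$-dimensional orbifolds from manifolds?
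\item For which codimensions can this be done with heat invariants?
\end{enumerate}

For $p=0$ the first question is a well-known open problem \cite[Question 1]{MP}. An orbifold whose singular set has odd codimension is never $0$-isospectral to a manifold \cite{DGGW08}. There are further obstructions when the two spaces have a common cover that is finite or homogeneous \cite{GR03,GR21,S10}, and in the locally symmetric setting of non-positive curvature \cite{LM}. On the other hand, the two spectra can approximate each other \cite{FPS}. Gordon and Rossetti \cite{GR03} found isospectral examples in the middle degree $p=d/2$. Gittins, Gordon, Khalile, Membrillo Solis, Sandoval and Stanhope \cite{Part1} proved that the heat invariants of degrees $0$ and $1$ together distinguish $\Orb^d_k$ from manifolds when $k\le3$.

The closest earlier work is that of Gittins, Gordon, Membrillo Solis, Rossetti, Sandoval and Stanhope \cite{Part2}. It uses the Krawtchouk polynomial $K^d_p(k)$, which is the coefficient of $z^p$ in $(1-z)^k(1+z)^{d-k}$. Their main result has two halves. If $0<k<d$ and $K^d_p(k)=0$, then a flat member of $\Orb^d_k$ is $p$-isospectral to a flat manifold. If $k$ is odd and $K^d_p(k)\ne0$, then the $p$-spectrum determines the volume of the singular set, and so distinguishes $\Orb^d_k$ from manifolds.

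\subsection{Main Results}

The references in parentheses point to the full statements.

\subsubsection{Results for the intermediate degrees}

The examples of \cite{Part2} need an integer zero of $K^d_p$. This forces $d$ to be even when $p=1$ and to be a square when $p=2$, and it leaves no examples in dimensions $3$, $5$ and $7$. We remove the restriction.

\begin{Result}\label{R1} Let $d\ge2$. (See Theorem~\ref{thm:flat}.)
\begin{enumerate}
\item For every $p$ with $0<p<d$, some flat $d$-dimensional orbifold with singularities is $p$-isospectral to a flat manifold.
\item If $d$ is prime, a single such pair is $p$-isospectral for all $p$ with $0<p<d$.
\end{enumerate}
\end{Result}

As in \cite{Part2}, the isospectrality comes from the vanishing of holonomy traces, an idea of Miatello and Rossetti \cite{MR01}. We replace involutions by rotations of a prime order supplied by the Sylvester--Schur theorem.

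\subsubsection{Results for the $0$-spectrum}

Traces cannot vanish in degree $0$, so a different mechanism is needed there.

\begin{Result}\label{R2} (See Theorem~\ref{thm:six} and Corollary~\ref{cor:even}.)
\begin{enumerate}
\item There is a six-dimensional orbifold with singular set of codimension two that is $0$-isospectral to a manifold. Each of the two spaces has six components.
\item For every even $k\ge2$ and every $d\ge3k$, some disconnected $d$-dimensional orbifold with singular set of codimension $k$ is both $0$-isospectral and $d$-isospectral to a disconnected manifold.
\end{enumerate}
\end{Result}

Thus, if disconnected spaces are admitted, no individual Hodge spectrum distinguishes orbifolds from manifolds in any dimension $d\ge6$. We know of no earlier example, connected or not, of a singular orbifold that is $0$-isospectral to a manifold. Doyle and Rossetti \cite{DR} used linear relations among spectra to build isospectral disconnected flat $2$-orbifolds, but both members of each of their pairs are singular. We have not been able to make our examples connected, so for connected spaces the degrees $p=0$ and $p=d$ remain open.

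\subsubsection{Results for the heat invariants}

The second question has a complete answer.

\begin{Result}\label{R3} Let $d\ge2$, let $1\le k\le d$, and let $S$ be a non-empty subset of $\{0,\dots,d\}$. The heat invariants of the degrees $p\in S$, taken together, distinguish $\Orb^d_k$ from manifolds if and only if one of the following holds. (See Theorem~\ref{thm:class}.)
\begin{enumerate}
\item $k$ is odd and $K^d_p(k)\ne0$ for some $p\in S$.
\item $k=2$ and the numbers $p(d-p)$, $p\in S$, are not all equal.
\item $k=2$ and $6p(d-p)=d(d-1)$ for some $p\in S$.
\end{enumerate}
\end{Result}

The case of odd $k$ is due to \cite{Part2}. Item (2) for $S=\{0,1\}$ is in \cite{Part1}, and item (3) for $(d,p)=(6,1)$ is in \cite[Theorem 4.9]{Part2}. The main new point is the converse for even $k$. It shows that the bound $k\le3$ in \cite{Part1} is optimal for heat invariants: those of all degrees together distinguish singular $d$-orbifolds from manifolds only for $d\le3$. Equality of heat invariants is of course weaker than isospectrality.

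\subsection{Plan of the paper}
Section 2 collects the heat trace formulas that we need. The three constructions occupy Section 3. Section 4 treats codimension two and finishes the proof of Result~\ref{R3}.

\section{Preliminaries}

\subsection{Heat asymptotics}

Let $Z^p_X(t)=\sum e^{-\lambda t}$, where $\lambda$ runs through the $p$-spectrum of $X$. This function determines the $p$-spectrum and is additive under disjoint unions. If $X$ is orientable, the Hodge star gives $Z^p_X=Z^{d-p}_X$. For $\gamma\in O(d)$ let $\tr_p(\gamma)$ be the trace of $\gamma$ on $\wedge^p\R^d$, so that
\[
\det(1-z\gamma)=\sum_p(-z)^p\tr_p(\gamma).
\]
Scalar curvature is denoted by $\tau$.

\begin{thm}[{\cite{DGGW08}, \cite[Theorem 3.15]{Part1}}]\label{thm:heat}
For a Riemannian $d$-orbifold $\orb$, as $t\to0^+$,
\[
Z^p_\orb(t)\sim(4\pi t)^{-d/2}\sum_{j\ge0}a^p_j(\orb)t^j+\sum_N\frac{(4\pi t)^{-\dim N/2}}{|\Iso(N)|}\sum_{j\ge0}b^p_j(N)t^j ,
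\]
where $N$ runs over the singular strata and $\Iso(N)$ is the isotropy group. The $a^p_j$ are integrals of the same universal curvature polynomials as for manifolds, and the $b^p_j(N)$ are integrals over $N$ of local invariants. Moreover,
\[
b^p_0(N)=\vol(N)\sum_\gamma\frac{\tr_p(\gamma)}{|\det(1-A_\gamma)|},
\]
where $\gamma$ runs over the elements of $\Iso(N)$ whose fixed space has dimension $\dim N$, and $A_\gamma$ is the restriction of $\gamma$ to the normal space.
\end{thm}

The \emph{heat invariants of degree $p$} are the coefficients of the powers of $t$ in this expansion. We use two known formulas. The first is Patodi's \cite{P70}:
\begin{equation}\label{eq:a1}
a^p_1=\binom dp\Big(\frac16-\beta_p\Big)\int\tau,\qquad\text{where}\quad
\beta_p=\binom{d-2}{p-1}\Big/\binom dp=\frac{p(d-p)}{d(d-1)}.
\end{equation}
The second is the leading-term formula of \cite{OPS88,BGO90}. On a closed surface, for each $j\ge2$,
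\begin{equation}\label{eq:lead}
a^0_j=\int\big(c_j|\nabla^{j-2}\tau|^2+\cdots\big),
\end{equation}
where $c_j$ is a non-zero universal constant and the omitted terms have degree at least three in the curvature and its covariant derivatives.

\subsection{A generating polynomial}

\begin{nota}\label{nota:H}
For $X$ of dimension $2n$, put
\[
H(X)=z^{-n}\sum_{p=0}^{2n}(-z)^pZ^p_X(t),
\]
with each $Z^p_X$ replaced by its asymptotic expansion, regarded as a formal series. Thus $H(X)$ records the heat invariants of all degrees, and $H(X\times Y)=H(X)H(Y)$. We abbreviate
\[
\sigma=(1-z)^2/z,\qquad u=\sigma/t .
\]
\end{nota}

\begin{ex}\label{ex:H} We will need the following values of $H$.
\begin{enumerate}
\item An orientable surface has $Z^2=Z^0$ and $Z^1=2Z^0-\chi$, so $H=\sigma Z^0+\chi$. For any metric on the $2$-sphere $\Sigma$, the Gauss--Bonnet theorem gives
\begin{equation}\label{eq:E}
H(\Sigma)=\frac{\vol(\Sigma)}{4\pi}\,u+E,\qquad E\in 2+\frac\sigma3+\sigma t\,\R[[t]].
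\end{equation}
\item A flat torus $T$ of dimension $2n$ has $H(T)=(4\pi)^{-n}\vol(T)\,u^n$. The map $-1$ has trace $(-1)^p\binom{2n}p$ on the parallel $p$-forms and trace zero on every other eigenspace. So if $T'$ is a flat torus with half the volume of $T$, then
\begin{equation}\label{eq:kummer}
H(T/\pm1)-H(T')=\tfrac12z^{-n}(1+z)^{2n}=\tfrac12(\sigma+4)^n .
\end{equation}
\item On the unit $3$-sphere, functions have eigenvalues $j^2-1$ with multiplicity $j^2$, and coexact $1$-forms have eigenvalues $j^2$ with multiplicity $2(j^2-1)$, for $j\ge1$ \cite{IT78}. By Poisson summation,
\[
Z^0=Z^3\sim\tfrac{\sqrt\pi}4t^{-3/2}e^t,\qquad Z^1=Z^2\sim\tfrac{\sqrt\pi}4t^{-3/2}(e^t+2-4t).
\]
Hence, for the product of a circle with the $3$-sphere of curvature $\kappa$, the series $H$ is a positive constant times
\begin{equation}\label{eq:C}
C_\kappa=u^2e^{\kappa t}+u\,\frac{2e^{\kappa t}-2+4\kappa t}{t}.
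\end{equation}
\end{enumerate}
\end{ex}

\section{Negative Results}

\subsection{Isospectrality in the intermediate degrees}

\begin{prop}\label{prop:prime}
Let $\ell\le d$ be a prime and write $d=a\ell+b$ with $0\le b<\ell$. There are a flat orbifold $\orb\in\Orb^d_{a(\ell-1)}$ and a flat manifold $M$ that are $p$-isospectral for every $p$ whose remainder modulo $\ell$ exceeds $b$. Both are orientable if $a(\ell-1)$ is even.
\end{prop}

\begin{proof}
Let $L\subset\Z^\ell$ be the lattice of vectors with coordinate sum zero, and let $T$ be the flat torus whose lattice is the orthogonal sum $L^a\oplus\Z^{a+b}$. Let $\gamma$ permute the coordinates of each copy of $L$ cyclically and fix $\Z^{a+b}$. Let $\gamma'$ be $\gamma$ followed by translation by $v/\ell$, where $v$ is a basis vector of $\Z^{a+b}$. Both maps have order $\ell$ on $T$. The fixed set of $\gamma$ is non-empty and has codimension $a(\ell-1)$, whereas $\langle\gamma'\rangle$ acts freely. Put $\orb=T/\langle\gamma\rangle$ and $M=T/\langle\gamma'\rangle$. The claim on orientability follows from $\det\gamma=(-1)^{a(\ell-1)}$.

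Since $\ell$ is prime,
\[
\det(1-z\gamma^j)=(1-z^\ell)^a(1-z)^b\qquad(0<j<\ell).
\]
Every exponent on the right has remainder at most $b$ modulo $\ell$. So $\tr_p(\gamma^j)=0$ for the degrees $p$ in the statement.

An eigenspace of $p$-forms on $T$ has the form $V\otimes\wedge^p\R^d$, with $V$ an eigenspace of functions. Every non-trivial power of $\gamma$ or $\gamma'$ therefore has trace zero on it. For either group the invariant subspace has dimension $\frac1\ell\binom dp\dim V$.
\end{proof}

\begin{thm}\label{thm:flat}
Let $d\ge2$.
\begin{enumerate}
\item For each $p$ with $0<p<d$ there is a singular flat $d$-orbifold that is $p$-isospectral to a flat manifold. If $d\ge3$, both can be taken orientable.
\item If $\ell$ is a prime with $d/2<\ell\le d$, one such pair is $p$-isospectral for all $p$ with $d-\ell<p<\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $q=\min(p,d-p)$. The Sylvester--Schur theorem \cite{E34} states that for $d\ge2q\ge2$ the number $\binom dq$ has a prime factor $\ell>q$. This prime divides one of $d,d-1,\dots,d-q+1$. Hence $\ell\le d$, and the remainder $b$ of $d$ satisfies $b<q<\ell$. The remainders of $q$ and $d-q$ are $q$ and $\ell+b-q$. Both exceed $b$, so Proposition~\ref{prop:prime} applies.

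The pair is orientable when $\ell$ is odd, which is automatic for $q\ge2$. For $q=1$ any prime factor of $d$ will do. If $d\ge3$ has no odd prime factor, then $\ell=2$ and $a=d/2$ is even. This proves (1). Part (2) is the case $a=1$ of Proposition~\ref{prop:prime}.
\end{proof}

\subsection{Isospectrality on functions}

\begin{nota}\label{nota:PQ}
Let $S^m(r)$ be the round sphere of radius $r$, and let $\omega=e^{2\pi i/3}$. Define six-dimensional manifolds
\[
P=\big(S^3(1)\times S^3(1/\sqrt3)\big)/\pm1,\qquad Q=\big(S^5(1)\times S^1(1/\sqrt3)\big)/\pm1,
\]
where $-1$ is the antipodal map on both factors at once. Let $\rho$ be the isometry of $P$ that acts on $S^3(1)\subset\C^2$ by $(z_1,z_2)\mapsto(\omega z_1,z_2)$. Let $\mu$ be the isometry of $Q$ that acts on $S^5(1)\subset\C^3$ as multiplication by $\omega$. Both act trivially on the second factor. Put
\[
\orb=P/\langle\rho\rangle,\qquad Q'=Q/\langle\mu\rangle .
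\]
\end{nota}

The fixed set of $\rho$ is $\{z_1=0\}$, so $\orb\in\Orb^6_2$. The sixth roots of unity act freely on $S^5$, so $Q'$ is a manifold. All four spaces are orientable.

\begin{thm}\label{thm:six}
The disjoint union of three copies of $\orb$ and three copies of $Q$ is $0$-isospectral to the disjoint union of five copies of $P$ and one copy of $Q'$. That is,
\begin{equation}\label{eq:rel}
3Z^0_\orb+3Z^0_Q=5Z^0_P+Z^0_{Q'} .
\end{equation}
\end{thm}

\begin{proof}
We first describe the eigenspaces. On $S^3(1)$, the harmonic polynomials of degree $x-1$ have eigenvalue $x^2-1$ and span a space of dimension $x^2$. On $S^5(1)$, those of degree $x-2$ have eigenvalue $x^2-4$ and span a space of dimension $(x^4-x^2)/12$. Hence the functions on $P$ and on $Q$ split into blocks indexed by pairs of integers $(x,y)$ with $x\equiv y\pmod 2$, and in both cases the eigenvalue is
\[
x^2+3y^2-4 .
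\]
For $P$ we have $x,y\ge1$, and the block has dimension $x^2y^2$. For $Q$ we have $x\ge2$ and $y\in\Z$, and the block has dimension $(x^4-x^2)/12$.

Next we compute the traces of $\rho$ and $\mu$. The trace of an orthogonal map $g$ on the harmonic polynomials of degree $j$ is the coefficient of $z^j$ in $(1-z^2)/\det(1-zg)$; see \cite{I80}. For $\rho$ and $\mu$ these series are, respectively,
\[
\frac{1+z}{1-z^3}\qquad\text{and}\qquad\frac{1-3z+2z^2+2z^3-3z^4+z^5}{(1-z^3)^3}.
\]
Let $\epsilon(x)\in\{0,1,-1\}$ be congruent to $x$ modulo $3$. Reading off the coefficients, we find that on the block $(x,y)$
\[
\tr\rho=\epsilon(x)^2y^2,\qquad \tr\mu=\frac{(3\epsilon(x)^2-2)x^2-\epsilon(x)x}{6}.
\]

The two dimensions and the two traces are even in $x$ and in $y$. Those for $P$ vanish when $xy=0$, and those for $Q$ vanish when $|x|\le1$. We may therefore sum over the whole hexagonal lattice
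\[
\Lambda=\{\xi=x+y\sqrt{-3}: x\equiv y\ (\mathrm{mod}\ 2)\}=2\Z[\omega],
\]
provided that we divide by $4$ for $P$ and by $2$ for $Q$. The eigenvalue attached to $\xi$ is $4n-4$, where $n=|\xi|^2/4$ is an integer.

Multiplication by $\omega$ preserves $\Lambda$ and $n$. It replaces $x$ by $-(x+3y)/2$, which is congruent to $x$ modulo $3$, so it also preserves $\epsilon(x)$. The functions $\xi$, $\xi^2$ and $\xi^4$ have mean zero on each orbit $\{\xi,\omega\xi,\omega^2\xi\}$. Since $x=(\xi+\bar\xi)/2$ and $3y^2=4n-x^2$, the means over an orbit are
\[
\langle x\rangle=0,\quad\langle x^2\rangle=2n,\quad\langle y^2\rangle=\tfrac23n,\quad\langle x^4\rangle=6n^2,\quad\langle x^2y^2\rangle=\tfrac23n^2 .
\]

Fix $n\ge1$ and let $6r$ be the number of $\xi\in\Lambda$ with $|\xi|^2=4n$. Put $e=0$ if $3$ divides $n$, and $e=1$ otherwise. Then $\epsilon(x)^2=e$ for all these $\xi$. By the means just computed, the eigenvalue $4n-4$ has multiplicities
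\[
m_P=rn^2,\qquad m_Q=\tfrac12r(3n^2-n)
\]
on $P$ and $Q$, and the traces of $\rho$ and $\mu$ on these eigenspaces are $ren$ and $r(3e-2)n$. The inverses of $\rho$ and $\mu$ have the same traces, so
\[
m_\orb=\tfrac13r(n^2+2en),\qquad m_{Q'}=\tfrac12r(n^2-3n+4en).
\]
Both $3m_\orb+3m_Q$ and $5m_P+m_{Q'}$ are equal to $\tfrac12r(11n^2-3n+4en)$.
\end{proof}

\begin{remark}
The first few multiplicities are as follows.
\[
\begin{array}{c|cccc|c}
\text{eigenvalue}&\orb&Q&P&Q'&\text{either union}\\\hline
0&1&1&1&1&6\\
8&3&12&9&0&45\\
12&8&22&16&10&90\\
24&42&140&98&56&546
\end{array}
\]
The results on common covers quoted in the introduction do not apply, because the two unions contain the geometries of $P$ and $Q$ in different proportions. Indeed, $\vol(Q)=\frac32\vol(P)$, and the scalar curvatures of $P$ and $Q$ are $24$ and $20$. So $a^0_1$ is larger on the manifold side by $\frac83\vol(P)$, which is exactly what the three singular strata contribute on the other side.
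\end{remark}

\begin{cor}\label{cor:even}
Let $k\ge2$ be even and $d\ge3k$. There is a disconnected $d$-dimensional orbifold with singular set of codimension $k$ that is $0$-isospectral and $d$-isospectral to a disconnected manifold.
\end{cor}

\begin{proof}
Let $R(t)$ be the trace of $\rho$ composed with the heat operator on functions on $P$. Then $3Z^0_\orb=Z^0_P+2R$, and \eqref{eq:rel} gives $2R=4Z^0_P+Z^0_{Q'}-3Z^0_Q$.

Write $k=2j$, and let $\orb_j\in\Orb^{3k}_k$ be the quotient of $P^j$ by the diagonal action of $\langle\rho\rangle$. We have $3Z^0_{\orb_j}=(Z^0_P)^j+2R^j$, that is,
\[
3\cdot2^{j-1}Z^0_{\orb_j}=2^{j-1}(Z^0_P)^j+\big(4Z^0_P+Z^0_{Q'}-3Z^0_Q\big)^j .
\]
Each monomial on the right is the heat trace of an orientable product manifold of dimension $3k$. Moving the negative terms to the left gives a $0$-isospectral pair in dimension $3k$. Now multiply every component by one flat torus of dimension $d-3k$. All components are orientable, so the pair is also $d$-isospectral.
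\end{proof}

\subsection{Connected orbifolds with the heat invariants of manifolds}

Heat invariants, unlike spectra, behave well under connected sums. We will glue together several pairs of spaces whose discrepancies cancel. The first lemma supplies the correcting pairs. The idea of combining \eqref{eq:lead} with rapidly oscillating perturbations appears in \cite{BGK11}, where it is used to make heat coefficients grow arbitrarily fast. Here we need to prescribe their differences exactly.

\begin{lem}\label{lem:borel}
For every formal series $f\in t\,\R[[t]]$ there are smooth metrics $g_+$ and $g_-$ on the $2$-torus, both flat on some disc, such that $Z^0_{g_+}-Z^0_{g_-}\sim f$.
\end{lem}

\begin{proof}
By a \emph{bump} we mean a smooth, compactly supported field $h$ of trace-free symmetric matrices on $\R^2$. The metric $e^h$ has the Euclidean area form. For $j\ge2$, let $\alpha_j(h)$ be the integral that defines $a^0_j$, evaluated on $e^h$. It is invariant under translations, additive over bumps with disjoint supports, and multiplied by $s^{2-2j}$ when $h$ is replaced by $h(\cdot/s)$.

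The scalar curvature of $e^{\varepsilon h}$ is $\varepsilon\sum_{a,b}\partial_a\partial_bh_{ab}+O(\varepsilon^2)$. Fix a bump $h_0$ for which this linear term is not identically zero. The function $\varepsilon\mapsto\alpha_j(\varepsilon h_0)$ is smooth. Applying \eqref{eq:lead} on a torus that contains the support of $h_0$, we get
\[
\alpha_j(\varepsilon h_0)=q_j\varepsilon^2+O(\varepsilon^3),\qquad\text{with }q_j\ne0\text{ for all }j\ge2 .
\]

\emph{Claim.} Given $m\ge2$, $w\in\R$ and an open square $B$, there are bumps $h_+$ and $h_-$ supported in $B$, of arbitrarily small $C^{m-1}$ norm, such that $\alpha_j(h_+)-\alpha_j(h_-)$ equals $0$ for $2\le j<m$ and equals $w$ for $j=m$.

To see this, take translates $h_2,\dots,h_m$ of bumps $h_0(\cdot/s_i)$, with distinct scales $s_i>0$ and with disjoint supports in the open unit square. Define $\Psi\colon\R^{m-1}\to\R^{m-1}$ by
\[
\Psi_j(v)=\sum_{i=2}^m\sgn(v_i)\,\alpha_j\big(|v_i|^{1/2}h_i\big),\qquad 2\le j\le m .
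\]
This map is $C^1$ and fixes $0$. Its derivative at $0$ is the matrix $(q_js_i^{2-2j})$, which is invertible by Vandermonde's formula.

Let $L$ be the side length of $B$. For large integers $N$, the inverse function theorem gives $v=O(N^{-2m})$ with
\[
\Psi(v)=(0,\dots,0,\,wL^{2m-2}N^{-2m}).
\]
Divide $B$ into $N^2$ equal squares. Define $h_\pm$ by placing in each of them a copy of $\sum_{\pm v_i>0}|v_i|^{1/2}h_i$, rescaled with $s=L/N$. This operation multiplies $\alpha_j$ by $N^2(L/N)^{2-2j}=L^{2-2j}N^{2j}$, so the differences have the required values. The $C^{m-1}$ norms are $O(N^{-m}N^{m-1})=O(1/N)$. This proves the claim.

Now write $4\pi tf=\sum_{j\ge2}w_jt^j$. In a flat torus, choose disjoint squares $B_2,B_3,\dots$ that all miss a fixed disc. For $m=2,3,\dots$ in turn, use the claim to choose bumps $h_{m,\pm}$ in $B_m$, of $C^{m-1}$ norm less than $2^{-m}$, so that
\[
\sum_{i=2}^m\big(\alpha_j(h_{i,+})-\alpha_j(h_{i,-})\big)=w_j\qquad(2\le j\le m).
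\]
The series $\sum_mh_{m,\pm}$ converge in $C^\infty$. Let $g_\pm$ be the exponentials of their sums. Each $a^0_j$ is continuous in the $C^\infty$ topology, so $a^0_j(g_+)-a^0_j(g_-)=w_j$ for $j\ge2$. The two areas agree, and $a^0_1(g_\pm)=0$ by the Gauss--Bonnet theorem.
\end{proof}

\begin{nota}
Call two orbifolds \emph{matched} if they contain isometric non-empty open sets of regular points. Let $\D_n$ be the additive group generated by the series $H(X)-H(X')$, where $X$ and $X'$ are matched orientable manifolds of dimension $2n$. Fix a metric on the $2$-sphere $\Sigma$ that is flat on some disc, and let $E$ be as in \eqref{eq:E}.
\end{nota}

\begin{lem}\label{lem:glue}
For every integer $a\ge1$ and every $\delta\in\D_n$ there are an orientable orbifold $\orb\in\Orb^{2n}_{2n}$ and an orientable manifold $M$, both connected, with
\[
H(\orb)-H(M)=\tfrac a2(\sigma+4)^n+\delta .
\]
\end{lem}

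\begin{proof}
By \eqref{eq:kummer}, the right side is a finite sum $\sum_i\big(H(X_i)-H(X_i')\big)$ over matched orientable pairs, where $a$ of the $X_i$ are copies of $T/\pm1$ and all the other spaces are manifolds. Join the $X_i$ in a chain by connected sums, changing the metrics only inside the matched open sets. Perform the identical operation on the $X_i'$. Call the results $\orb$ and $M$.

The pieces removed on the two sides are isometric, and so are the pieces inserted. By the locality in Theorem~\ref{thm:heat}, the difference of the expansions is unchanged.
\end{proof}

\begin{thm}\label{thm:allheat}
Let $k\ge4$ be even and $d\ge k$. There are an orbifold $\orb\in\Orb^d_k$ and a manifold $M$, both connected, with the same heat invariants in every degree.
\end{thm}

\begin{proof}
We can multiply both spaces by a flat torus, so we may assume that $d=k=2n$ with $n\ge2$. By Lemma~\ref{lem:glue}, it is enough to prove that $\frac12(\sigma+4)^n\in\D_n$. Let $\M$ be the free $\R[[t]]$-module with basis $u,u^2,\dots,u^n$.

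\emph{Step 1: $t^2\M\subset\D_n$.} Multiply the two tori of Lemma~\ref{lem:borel} by $\Sigma^{n-j}$ and by a flat torus of dimension $2j-2$. Since $\sigma f=tfu$, this shows that
\[
t^2\,\R[[t]]\,u^jH(\Sigma)^{n-j}\subset\D_n\qquad(1\le j\le n).
\]
We have $H(\Sigma)\in2+u\,\R[[t]]$. So the elements $u^jH(\Sigma)^{n-j}$ are related to the $u^j$ by a triangular matrix with diagonal entries $2^{n-j}$, and they form a basis of $\M$.

\emph{Step 2: $E^n\in\D_n$, and $\R\,C_\kappa E^{n-2}\subset\D_n$ for all $\kappa>0$.} Let $Y$ be an orientable manifold of dimension $2n-1$. Products of $Y$ with circles of different lengths are matched, and $H(Y\times S^1)$ is proportional to the length. So $\D_n$ contains every real multiple of $H(Y\times S^1)$. By Example~\ref{ex:H}, it contains the real span of
\[
u^jH(\Sigma)^{n-j}\quad(1\le j\le n)\qquad\text{and}\qquad C_\kappa u^jH(\Sigma)^{n-2-j}\quad(0\le j\le n-2).
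\]
It also contains $H(\Sigma)^n$, because $\Sigma^n$ is matched with a flat torus. Since $E-H(\Sigma)\in\R u$, the binomial theorem gives both assertions.

\emph{Step 3: $\R\sigma\subset\D_n$.} Expanding \eqref{eq:C} gives
\[
C_\kappa\in u^2+\kappa(tu^2+6u)+\kappa^2\sigma+t^2\big(\R[[t]]u+\R[[t]]u^2\big).
\]
Note that $t\sigma$ and $\sigma^2,\dots,\sigma^n$ lie in $t^2\M$. Therefore
\[
(C_1-2C_2+C_3)E^{n-2}\in2^{n-1}\sigma+t^2\M,
\]
and the assertion follows from Steps 1 and 2.

Finally, $\frac12(\sigma+4)^n-2^{n-1}E^n$ is a polynomial in $\sigma$ over $\R[[t]]$, of degree at most $n$ and without constant term. It therefore lies in $\R\sigma+t^2\M\subset\D_n$. As $E^n\in\D_n$, the proof is complete.
\end{proof}

Step 3 is not available when $n=1$. In that case we can still deal with one degree and its complement.

\begin{prop}\label{prop:two}
Let $d\ge2$ and $0\le p\le d$, and suppose that $\beta_p\ne\frac16$. There are an orbifold in $\Orb^d_2$ and a manifold, both connected, with the same heat invariants in degrees $p$ and $d-p$.
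\end{prop}

\begin{proof}
Since $\beta_p$ is rational, there are integers $a\ge1$ and $b$ with
\[
a\big(\tfrac12-2\beta_p\big)=b\big(\tfrac13-2\beta_p\big).
\]
The sphere $\Sigma$ is matched with a flat torus of the same area, so $E\in\D_1$. By Lemma~\ref{lem:borel}, $\sigma t\,\R[[t]]\subset\D_1$. Hence $2+\sigma/3\in\D_1$, and Lemma~\ref{lem:glue} gives two-dimensional spaces $\orb$ and $M$ with
\[
H(\orb)-H(M)=\tfrac a2(\sigma+4)-b\big(2+\tfrac\sigma3\big)=2(a-b)(\beta_p\sigma+1).
\]
Multiply both by a flat torus of dimension $d-2$. The difference of the expansions in degree $p$ is then a multiple of the coefficient of $(-z)^p$ in
\[
z(\beta_p\sigma+1)(1-z)^{d-2}=\beta_p(1-z)^d+z(1-z)^{d-2}.
\]
This coefficient is $\beta_p\binom dp-\binom{d-2}{p-1}=0$. The spaces are orientable, so the expansions also agree in degree $d-p$.
\end{proof}

\section{Positive Results}

\subsection{Singular sets of codimension two}

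The next computation carries arguments of \cite{Part1} and \cite[Theorem 4.9]{Part2} over to arbitrary degrees. An orbifold $\orb\in\Orb^d_2$ has no reflectors, so the isotropy group of each stratum $N$ of codimension two is a group of rotations, of order $m_N\ge2$ say. Put
\[
W(\orb)=\frac\pi3\sum_N\frac{(m_N-1)^2}{m_N}\vol(N),
\]
the sum being over these strata. Then $W(\orb)>0$, while $W=0$ for a manifold.

\begin{thm}\label{thm:two}
On the class consisting of $\Orb^d_2$ and the $d$-dimensional manifolds, $W$ is determined by either of the following:
\begin{enumerate}
\item the heat invariants of two degrees $p$ and $q$ with $p(d-p)\ne q(d-q)$;
\item the heat invariants of one degree $p$ with $6p(d-p)=d(d-1)$.
\end{enumerate}
In particular, the corresponding spectra distinguish $\Orb^d_2$ from manifolds.
\end{thm}

\begin{proof}
If $\gamma$ rotates a plane through the angle $\theta$ and fixes its orthogonal complement, then
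\[
\det(1-A_\gamma)=2-2\cos\theta,\qquad\tr_p(\gamma)=\binom dp-(2-2\cos\theta)\binom{d-2}{p-1}.
\]
The identity $\sum_{j=1}^{m-1}\big(2-2\cos\frac{2\pi j}m\big)^{-1}=\frac{m^2-1}{12}$ now gives
\[
b^p_0(N)=\binom dp\Big(\frac{m_N^2-1}{12}-\beta_p(m_N-1)\Big)\vol(N).
\]
By Theorem~\ref{thm:heat} and \eqref{eq:a1}, the coefficient of $t$ in $(4\pi t)^{d/2}Z^p_\orb(t)\big/\binom dp$ is
\[
W(\orb)+\Big(\frac16-\beta_p\Big)\Big(\int_\orb\tau+4\pi\sum_N\frac{m_N-1}{m_N}\vol(N)\Big).
\]
This is an affine function of $\beta_p$ whose value at $\frac16$ is $W(\orb)$. In case (1) we know the function at two points, and in case (2) we know it at $\frac16$.
\end{proof}

\begin{remark}
The equation in (2) has infinitely many solutions. They include $(d,p)=(6,1)$, $(25,5)$, $(96,20)$ and all further iterates of the map $(d,p)\mapsto(5d-6p+1,\,d-p)$.
\end{remark}

\subsection{The classification}

\begin{thm}\label{thm:class}
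Let $d\ge2$, $1\le k\le d$ and $\emptyset\ne S\subset\{0,\dots,d\}$. The heat invariants of the degrees in $S$ distinguish $\Orb^d_k$ from manifolds exactly in the three cases listed in Result~\ref{R3}.
\end{thm}

\begin{proof}
The leading term of any one expansion gives the dimension, so only $d$-dimensional manifolds need to be considered.

Let $k$ be odd. By \cite[Theorem 4.4 and its proof]{Part2}, the coefficient of $t^{(k-d)/2}$ in $Z^p_\orb$ is a positive multiple of $K^d_p(k)$ for every $\orb\in\Orb^d_k$. For a manifold this coefficient is zero, so condition (1) is sufficient. Suppose instead that $K^d_p(k)=0$ for all $p\in S$. Then $k<d$, because $K^d_p(d)=\pm\binom dp$. The flat pair of \cite[Proposition 3.5]{Part2} does not depend on $p$, and it is $p$-isospectral whenever $K^d_p(k)=0$. So condition (1) is also necessary.

Let $k=2$. Conditions (2) and (3) are each sufficient by Theorem~\ref{thm:two}. If both fail, then $S\subset\{p,d-p\}$ for some $p$ with $\beta_p\ne\frac16$, and Proposition~\ref{prop:two} gives a counterexample.

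For even $k\ge4$, Theorem~\ref{thm:allheat} gives a counterexample for every $S$.
\end{proof}

\end{document}
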